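\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{^{\mathsf T}}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\title{A short proof of the weak $\frac1r$-net theorem for moving points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rok and Smorodinsky proved that points moving in $\R^d$ with bounded description
complexity admit a kinetic weak $\frac1r$-net of size
$O(r^{d(d+1)/2}\log^d r)$. We give a short proof, made of a median argument for
$2^{d+1}-1$ static points, the pigeonhole principle and the strong net theorem.
It needs no general position assumption, and it lowers the bound to
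$O(r^{d(d+1)/2}\log r)$. As in the original theorem, if the motion is polynomial
then every point of the net has a polynomial first coordinate.
\end{abstract}

\section{Introduction and Preliminaries}

The subject of this note is the kinetic weak $\frac1r$-net theorem of Rok and
Smorodinsky \cite{RS}. We first show that every static point set spans a simplex
containing many points of a certain explicit form. We then let these points move,
and take a strong net for them.

We write $[K]=\{1,\dots,K\}$, and $\conv(X)$ for the convex hull of $X$. A
\emph{simplex} is the convex hull of a nonempty affinely independent set, and may
have any dimension. Elements of a multiset are counted with multiplicity. Apart
from Carath\'eodory's theorem, the only result we quote is the theorem of Haussler
and Welzl \cite{HW}, in the case of intersections of boundedly many half-spaces.
These have bounded VC-dimension; see \cite[Sections 10.2 and 10.3]{Mat}.

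\begin{theorem}[\bf Strong Net Theorem]\label{thm:strong}
Fix $D$ and $k$, and let $0<\eps\le\frac12$. Every finite multiset $X$ in $\R^D$
has a subset of size $O(\frac1\eps\log\frac1\eps)$ that meets every intersection
of at most $k$ open or closed half-spaces containing more than $\eps|X|$ points
of $X$.
\end{theorem}

\subsection{Kinetic weak $\frac1r$-nets}

A \emph{weak $\frac1r$-net} for a finite set $P\subset\R^d$ is a subset of $\R^d$
that meets every convex set containing more than $|P|/r$ points of $P$. Alon,
B\'ar\'any, F\"uredi and Kleitman \cite{ABFK} showed that its size can be bounded
in terms of $r$ and $d$ alone. Chazelle et al.\ \cite{Ch} obtained the bound $r^d$
up to logarithmic factors, and Rubin \cite{Ru1,Ru2} brought the exponent below $d$
for all $d\ge2$. In the other direction, Bhore, Browne and Zheng \cite{BBZ}
recently showed that the exponent must tend to infinity with $d$.

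\medskip\noindent{\bf Moving points.}
A \emph{moving point} in $\R^d$ is a $d$-tuple $p$ of real rational functions of
the time $t\ge0$, written in lowest terms. Its position $p(t)$ is defined when no
denominator vanishes at $t$. It has \emph{description complexity} $\beta$ if all
numerators and denominators have degree at most $\beta$. For a set $P$ of moving
points, $P(t)$ is the multiset of those positions $p(t)$, $p\in P$, that are
defined.

\begin{definition}[\bf Kinetic Weak $\frac1r$-net]
A set $N$ of moving points is a \emph{kinetic weak $\frac1r$-net} for $P$ if, for
every $t\ge0$, every convex set containing more than $|P|/r$ points of $P(t)$
meets $N(t)$.
\end{definition}

\begin{theorem}[\bf Kinetic Weak $\frac1r$-net Theorem]\label{thm:main}
For all $d$ and $\beta$ there are constants $c$ and $g$ with the following
property. For every $r\ge2$, every finite set $P$ of moving points in $\R^d$ of
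description complexity $\beta$ has a kinetic weak $\frac1r$-net $N$ of description
complexity $g$ with
\[
|N|\le c\,r^{\frac{d(d+1)}2}\log r .
\]
The first coordinate of each point of $N$ is the first coordinate of a point of
$P$. In particular, it is a polynomial if $P$ moves polynomially.
\end{theorem}

The net for $r=2$ also serves for all smaller $r$. Rok and Smorodinsky \cite{RS}
proved the theorem with $\log^d r$ in place of $\log r$. They assumed that, at all
times, any $d$ points are affinely independent and no $d+2$ lie on a hyperplane.

\subsection{The proof and its sources}

The proof in \cite{RS} builds the net in $d$ nested rounds of one-dimensional
strong nets. Its analysis follows a positive fraction of the simplices through
these rounds, using a counting lemma for chains of simplices from \cite{Ch} and a
further lemma to discard degenerate intersections. We keep the form of their net
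points, in which the $j$th coordinate is read off a simplex with at most $j$
vertices. The rounds and their analysis are replaced by Lemma~\ref{lem:median},
a statement about a constant number of static points.

The step of taking a median and pairing the rest, which proves that lemma, is the
lifting argument of Mulzer and Werner \cite{MuWe} for approximate Tverberg points.
Our addition is to set the median group aside at each step. The resulting point is
then determined by at most $1+2+\dots+d$ of the given points, and it lies in the
convex hull of the others.

The pigeonhole argument in Lemma~\ref{lem:rich} is the one used in \cite{RS} to
find a simplex containing many Tverberg points of $d^2$-tuples. A sentence
commented out in the arXiv source of \cite{RS} notes that such a simplex and a
kinetic strong net give the weaker bound $O(r^{d^2}\log r)$, so this reduction is
also theirs. Static weak nets were obtained from random samples by Mustafa and Ray
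\cite{MR} and by B\'ar\'any and Mustafa \cite{BM}. For polynomial motion,
Lemma~\ref{lem:strong} is a case of a result of De Carufel et al.\ \cite{DC}. We
prove it for rational motion by the usual linearization.

\section{A Simplex Containing Many Points}

All points in this section are static. We use the following classical fact.

\begin{theorem}[\bf Carath\'eodory's Theorem]
Every point of the convex hull of a set $X\subset\R^j$ lies in the convex hull of
an affinely independent subset of $X$.
\end{theorem}

Put $K=2^{d+1}-1$. For $0\le j\le d$, let $\pi_j\colon\R^d\to\R^j$ be the
projection to the first $j$ coordinates, where $\R^0$ is a single point. Given a
sequence $q=(q_1,\dots,q_K)$ of points of $\R^d$, not necessarily distinct, and a
nonempty $G\subset[K]$, put $\Delta_G=\conv\{q_i:i\in G\}$. Call $G$
\emph{$j$-independent} if the points $\pi_j(q_i)$, $i\in G$, are distinct and
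affinely independent. This forces $|G|\le j+1$.

A \emph{pattern} is a sequence $\sigma=(I_1,\dots,I_d,J)$ of pairwise disjoint
nonempty subsets of $[K]$ with $|I_j|\le j$ for all $j$. The number $L$ of patterns
depends only on $d$. The \emph{support} of $\sigma$ is $I=I_1\cup\dots\cup I_d$.
It is disjoint from $J$, and $|I|\le d(d+1)/2$.

\begin{lemma}[\bf Median Lemma]\label{lem:median}
For every sequence $q$ of $K$ points in $\R^d$ there are a pattern
$\sigma=(I_1,\dots,I_d,J)$ and a point $x=(x_1,\dots,x_d)$ such that
\begin{itemize}
\item[(a)] $I_j$ is $(j-1)$-independent and $\pi_j(x)\in\pi_j(\Delta_{I_j})$, for
$1\le j\le d$;
\item[(b)] $J$ is $d$-independent and $x\in\Delta_J$.
\end{itemize}
\end{lemma}

The planar case shows the idea. Among seven points, draw the vertical line through
the one with the median first coordinate. Match the three points on its left with
the three on its right. The three segments cross the line, and the middle crossing
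lies in the convex hull of the other two segments.

\begin{proof}
We choose $x_j$ and $I_j$ in step $j$, for $j=1,\dots,d$. After step $j$ we will
have $2^{d+1-j}-1$ pairwise disjoint subsets of $[K]$, called \emph{groups}. Each
group $G$ will be disjoint from $I_1,\dots,I_j$, be $j$-independent, and satisfy
$(x_1,\dots,x_j)\in\pi_j(\Delta_G)$. For $j=0$ the groups are the $K$ singletons.

Step $j$ starts with $2k+1$ groups $G_1,\dots,G_{2k+1}$, where $k=2^{d+1-j}-1$.
Since $(x_1,\dots,x_{j-1})\in\pi_{j-1}(\Delta_{G_l})$, there is a number $y_l$ with
\[
(x_1,\dots,x_{j-1},y_l)\in\pi_j(\Delta_{G_l}).
\]
Renumber the groups so that $y_1\le\dots\le y_{2k+1}$, and set $x_j=y_{k+1}$ and
$I_j=G_{k+1}$. This gives (a) for $j$. For $1\le l\le k$ we have
$y_l\le x_j\le y_{k+1+l}$, so by convexity
\[
(x_1,\dots,x_j)\in\pi_j(\Delta_{G_l\cup G_{k+1+l}}).
\]
By Carath\'eodory's theorem, this remains true for some $j$-independent subset of
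$G_l\cup G_{k+1+l}$. These $k$ subsets are the new groups. After step $d$ one group
is left, and we take it as $J$.
\end{proof}

We say that $\sigma$ \emph{fits} $q$ if (a) and (b) hold for some $x$. In that case
$x$ is given by a formula. Let $M_j$ be the matrix with columns
$(1,\pi_{j-1}(q_i))\tr$, $i\in I_j$, and let $h_j$ be the row vector of the $j$th
coordinates of the same points $q_i$. By (a), the columns of $M_j$ are linearly
independent, and there is a vector $\lambda$ with
$M_j\lambda=(1,x_1,\dots,x_{j-1})\tr$ and $h_j\lambda=x_j$. Hence $M_j\tr M_j$ is
invertible, and solving for $\lambda$ gives
\begin{equation}\label{eq:x}
x_j=h_j\,(M_j\tr M_j)^{-1}M_j\tr\,(1,x_1,\dots,x_{j-1})\tr
\qquad(j=1,\dots,d).
\end{equation}
This recursion involves only the points $q_i$ with $i\in I$. For any pattern
$\sigma$ and any tuple $q=(q_i)_{i\in I}$, let $x_\sigma(q)$ be the point that it
produces. This point is \emph{defined} when all the determinants
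$\det(M_j\tr M_j)$ are nonzero. Since $M_1=(1)$, its first coordinate is that of
the point $q_i$ with $I_1=\{i\}$.

\begin{lemma}[\bf Rich Simplex Lemma]\label{lem:rich}
Let $S$ be a finite nonempty multiset in $\R^d$. There are a pattern $\sigma$, with
support $I$, and a simplex $\Delta\subset\conv(S)$ such that $x_\sigma(q)$ is
defined and lies in $\Delta$ for at least $|S|^{|I|}/L$ tuples $q\in S^I$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:median}, some pattern $\sigma$ fits at least $|S|^K/L$ sequences
in $S^K$. The entries outside $I$ can be chosen in $|S|^{K-|I|}$ ways, so at least
$|S|^{|I|}/L$ of these sequences agree outside $I$. They all have the same simplex
$\Delta=\Delta_J$, because $J$ is disjoint from $I$. By (b) and \eqref{eq:x}, their
restrictions to $I$ are the required tuples.
\end{proof}

\begin{remark}
Fixing the entries inside $I$ instead proves the first selection lemma of
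B\'ar\'any \cite{Ba} without Tverberg's theorem. Let $S$ consist of $n\ge d+1$
points in general position. The entries in $I$ determine $x$, so the same count
gives a single point $x$ that lies in $\Delta_J$ for at least $n^{|J|}/L$ tuples
$(q_i)_{i\in J}$ of distinct points. Thus $x$ is in the convex hull of at least a
$1/L$ fraction of the $|J|$-subsets of $S$. A random $|J|$-subset of a random
$(d+1)$-subset is uniformly distributed, so $x$ lies in at least
$\frac1L\binom n{d+1}$ of the $d$-simplices spanned by $S$.
\end{remark}

\section{Weak $\frac1r$-nets for Moving Points}

We first carry Theorem~\ref{thm:strong} over to moving points and simplices.

\begin{lemma}\label{lem:strong}
Fix $d$ and $g$, and let $0<\eps\le\frac12$. Every finite multiset $F$ of moving
points in $\R^d$ of description complexity $g$ has a subset $N$ of size
$O(\frac1\eps\log\frac1\eps)$ such that, for every $t\ge0$, every simplex
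containing more than $\eps|F|$ points of $F(t)$ meets $N(t)$.
\end{lemma}

\begin{proof}
For $x\in F$, let $w_0$ be the product of the squares of the denominators of
$x_1,\dots,x_d$, and put $w_i=w_0x_i$. Then $w_0,\dots,w_d$ are polynomials of
degree at most $2dg$. Let $\hat x\in\R^D$ be the list of their coefficients, where
$D=(d+1)(2dg+1)$.

Fix a time $t$ and a simplex $\Delta$. Whatever its dimension, $\Delta$ is described
by at most $2d$ inequalities of the form $a_1y_1+\dots+a_dy_d\le b$. The position
$x(t)$ is defined and lies in $\Delta$ if and only if
\[
w_0(t)>0\qquad\text{and}\qquad a_1w_1(t)+\dots+a_dw_d(t)\le b\,w_0(t)
\quad\text{for each of these inequalities.}
\]
These are at most $2d+1$ linear conditions on $\hat x$. So the lemma follows from
Theorem~\ref{thm:strong}, applied to the multiset $\{\hat x:x\in F\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
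Put $n=|P|$, $m=d(d+1)/2$ and $\eps=1/(Lr^m)$.

Let $\sigma$ be a pattern with support $I$. For each tuple $q\in P^I$, evaluate
\eqref{eq:x} over the field of rational functions of $t$, and discard $q$ if one of
the determinants $\det(M_j\tr M_j)$ is identically zero. This gives a multiset
$F_\sigma$ of at most $n^{|I|}$ moving points $x_\sigma(q)$. By Cramer's rule, each
is computed from the coordinates of $q$ by a number of arithmetic operations
bounded in terms of $d$, and the only divisions are by these determinants. This
has two consequences.
\begin{itemize}
\item[(i)] The description complexity of $F_\sigma$ is bounded by some
$g=g(d,\beta)$.
\item[(ii)] If the positions $q(t)=(q_i(t))_{i\in I}$ and the static point
$x_\sigma(q(t))$ are defined, then $q$ was not discarded, and the moving point
$x_\sigma(q)$ has position $x_\sigma(q(t))$ at time $t$.
\end{itemize}
Let $N_\sigma\subset F_\sigma$ be given by Lemma~\ref{lem:strong}, and let $N$ be
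the union of the $L$ sets $N_\sigma$. Then $N$ has description complexity $g$ and
size $O(r^m\log r)$. Each of its points shares its first coordinate with a point
of $P$.

Now let $t\ge0$, and let $C$ be a convex set containing more than $n/r$ points of
$P(t)$. Apply Lemma~\ref{lem:rich} to the multiset $S$ of these points. By (ii), we
obtain a pattern $\sigma$ and a simplex $\Delta\subset C$ such that the number of
points of $F_\sigma(t)$ in $\Delta$ is at least
\[
\frac{|S|^{|I|}}L>\frac{n^{|I|}}{L\,r^{|I|}}\ge\eps\,|F_\sigma| ,
\]
where we used $|I|\le m$. Hence $N_\sigma(t)$ meets $\Delta$, and so $N(t)$ meets
$C$.
\end{proof}

\begin{remark}
For polynomial motion, finiteness alone is much easier. Identify a moving point
with its vector of coefficients in $\R^{d(\beta+1)}$. Evaluation at time $t$ is a
linear map to $\R^d$, so a static weak $\frac1r$-net for these vectors is a kinetic
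weak $\frac1r$-net for $P$, and all its coordinates are polynomials. The exponent
that the static bounds give in this way grows with $\beta$, whereas the exponent in
Theorem~\ref{thm:main} depends only on $d$.
\end{remark}

\end{document}
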